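\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\TD}{\textsc{TopDown}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{corollary}[defin]{Corollary}
\newtheorem{proposition}[defin]{Proposition}
\newtheorem{fact}[defin]{Fact}
\newtheorem{remark}[defin]{Remark}

\title{Splitting Criteria that Boost with Polynomial-Size Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CART and C4.5 grow a decision tree by greedily reducing an impurity: the Gini index and the entropy, respectively. Kearns and Mansour proved in 1996 that both are boosting algorithms. If some available split always has advantage $\gamma$ over guessing, then error $\varepsilon$ is reached after $(1/\varepsilon)^{O(1/(\gamma^2\varepsilon^2))}$ splits with Gini and $(1/\varepsilon)^{O(\log(1/\varepsilon)/\gamma^2)}$ splits with entropy. They obtained a polynomial bound only for a third criterion, designed for that purpose.

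Our first main result is that Gini, entropy, and every other criterion with sufficiently regular curvature need only $(1/\varepsilon)^{O(1/\gamma^2)}$ splits. Our second main result determines the exponent up to an additive $o(1)$ as $\gamma\to0$. The best exponent achievable by any decision tree is $E^*(\gamma)=2\ln 2/\ln\frac{1}{1-4\gamma^2}$. The greedy algorithm exceeds it by a closed-form \emph{boosting index}, which is about $1.92$ for Gini, about $0.21$ for entropy, and zero for the Kearns--Mansour criterion.

The analysis treats the tree learner as a myopic forecaster who is paid by a proper scoring rule and charged for each refinement. It adapts the approach that Neyman, Noarov and Weinberg developed for an expert who flips costly coins.
\end{abstract}

\section{Introduction}\label{sec:intro}

The standard way to learn a decision tree is from the top down~\cite{BFOS84,Qui93}. One fixes a concave \emph{splitting criterion} $G$, charges each leaf its weight times $G(q)$, where $q$ is its fraction of positive examples, and repeatedly makes the split that lowers the total charge the most. CART uses the Gini index $G(q)=4q(1-q)$, and C4.5 uses the binary entropy.

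Kearns and Mansour~\cite{KM99} analyzed this procedure under the assumption behind boosting: for every distribution on the examples, some available split predicts the label with error at most $\frac12-\gamma$. They proved that the following numbers of splits suffice for error $\varepsilon$:
\[
\underbrace{(1/\varepsilon)^{O(1/(\gamma^2\varepsilon^2))}}_{\text{Gini}},\qquad
\underbrace{(1/\varepsilon)^{O(\log(1/\varepsilon)/\gamma^2)}}_{\text{entropy}},\qquad
\underbrace{(1/\varepsilon)^{O(1/\gamma^2)}}_{G(q)=2\sqrt{q(1-q)}}.
\]
The last bound is optimal up to the constant in the exponent. The first two are superpolynomial in $1/\varepsilon$, and came without matching lower bounds.

To see the obstacle, consider a leaf with a small fraction $q$ of positives. A weak split is guaranteed to remove about a $\gamma^2$ fraction of this leaf's impurity under the square-root criterion. Under entropy the guaranteed fraction is only about $\gamma^2/\log(1/q)$, and under Gini it is about $\gamma^2q$. These one-step estimates cannot be improved. Worse, the learner may pass over the weak split in favor of one that scores slightly higher but only peels off a few examples. So the question is: \emph{do the criteria used in practice boost with trees of polynomial size, and how much do they lose against the best criterion?}

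Our starting point is the work of Neyman, Noarov and Weinberg~\cite{NNW21} on a different problem. Their expert is paid by a proper scoring rule and buys coin flips at price $c$. They express the value of one more flip through the curvature of the expected score. They then use the condition under which a myopic expert stops to find the error left at each terminal belief, and summarize the result in an index of the scoring rule. A splitting criterion is the expected loss of a proper scoring rule, and the top-down learner is myopic by design. We therefore ask what can be left at the leaves once no split is worth a price $c$. The answer depends on the curvature of $G$ far less than the one-step estimates suggest.

\subsection{Our Results}
Our first main result is a polynomial bound for every \emph{regular} criterion (Definition~\ref{def:regular}), a class that includes Gini and entropy. For each such criterion, $(1/\varepsilon)^{O(1/\gamma^2)}$ splits suffice (Corollary~\ref{cor:poly}).

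More precisely, we define a boosting index $\Ind(G)$, which measures how quickly the curvature of $G$ varies. For fixed $\eta>0$ and small enough $\gamma$, we show that
\[
O(1/\varepsilon)^{\,E^*(\gamma)+\Ind(G)+\eta}\ \text{ splits suffice, where }\ 
E^*(\gamma):=\frac{2\ln 2}{\ln\frac{1}{1-4\gamma^2}}=\frac{\ln 2}{2\gamma^2}+O(1)
\]
(Theorem~\ref{thm:upper}). No method of building trees has an exponent below $E^*(\gamma)$ (Proposition~\ref{prop:universal}). So the choice among regular criteria affects the exponent only by an additive constant that does not grow as $\gamma\to0$.

Our second main result is that this constant is correct. For Gini, entropy, and every criterion whose curvature varies fastest in the tail, the worst-case exponent equals $E^*(\gamma)+\Ind(G)+o(1)$ as $\gamma\to0$ (Theorem~\ref{thm:tight}). The square-root criterion attains $E^*(\gamma)$ exactly, for every $\gamma$ (Theorem~\ref{thm:optimal}). Thus, for small $\gamma$, the ranking suggested by the bounds of~\cite{KM99} is the true one, but the gaps between the three criteria are only fixed powers of $1/\varepsilon$.

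\subsection{Related Work}
The closest work is~\cite{KM99}, from which we take the model, the square-root criterion, and the outer recurrence on the impurity. To our knowledge, no polynomial bound for Gini or entropy in this model was previously known, and neither was a lower bound separating them from the square-root criterion. The three criteria are compared experimentally in~\cite{DKM96}, and~\cite{TM03} extends the entropy analysis to multiclass problems. Mansour and McAllester~\cite{MM02} obtain much smaller classifiers by merging nodes, which produces branching programs rather than trees. Other guarantees for greedy trees, such as~\cite{FP04,BLT20,KT24}, make structural assumptions on the target or the distribution in place of the weak hypothesis assumption.

From~\cite{NNW21} we take the plan described above, as well as the idea of controlling the logarithmic derivative of the curvature, which is part of their notion of a respectful scoring rule. That paper does not consider decision trees, and we use none of its theorems. Later work on scoring rules for costly information, including~\cite{CY21,HSLW23,LL23}, concerns the design of incentives.

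We also use several standard tools. The correspondence between splitting criteria and scoring rules is discussed in~\cite{BSS05}. Lemma~\ref{lem:gain} is the mixture representation of Schervish~\cite{Sch89} in log-odds coordinates (see also~\cite{RW11}). Lemma~\ref{lem:price} uses the minimax view of weak learning~\cite{FS96}. Proposition~\ref{prop:universal} is the familiar majority lower bound~\cite{Fre95,KM99}, with the constant made explicit. The new ingredients are a Kraft-type inequality obeyed by greedy splits (Proposition~\ref{prop:kraft}) and the construction showing that it is sharp.

\subsection{Summary and Roadmap}
Section~\ref{sec:prelim} sets up the model and writes the gain of a split in terms of curvature.
\begin{itemize}
\item Section~\ref{sec:index} defines the boosting index and proves the upper bound in five steps.
\item Section~\ref{sec:optimal} gives the matching lower bounds and identifies the optimal criterion.
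\item Section~\ref{sec:compare} evaluates the index for common criteria.
\item Section~\ref{sec:conclusion} lists open questions. The appendices contain all omitted proofs.
\end{itemize}

\section{Model and Preliminaries}\label{sec:prelim}

\subsection{Trees and their Impurity}
An \emph{instance} consists of a distribution $P$ on a set $X$, a target $f:X\to\{0,1\}$, and a finite class $H$ of functions $X\to\{0,1\}$. Each internal node of a tree is labeled by a function in $H$, and each leaf predicts its majority label.

For a node $v$, let $a_v$ be the probability that an example reaches $v$ and is positive, and $b_v$ the probability that it reaches $v$ and is negative. The error of a tree is $\err(T):=\sum_{\text{leaves }v}\min(a_v,b_v)$, and splitting a leaf never increases it. We also write
\[
r_v:=\sqrt{a_vb_v},\qquad \lambda_v:=\ln(a_v/b_v).
\]
A node is \emph{pure} if $r_v=0$. We use the log-odds $\lambda_v$ only at impure nodes.

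\begin{defin}
A \emph{criterion} is a continuous function $G:[0,1]\to\RR$ with $G(0)=G(1)=0$ that is twice continuously differentiable on $(0,1)$, with $G''<0$ there. The \emph{impurity} of a node $v$ is $(a_v+b_v)\,G\big(\frac{a_v}{a_v+b_v}\big)$, and $G(T)$ is the total impurity of the leaves of $T$. The \emph{gain} of a split is the amount by which it decreases $G(T)$.
\end{defin}

Concavity gives $G(q)\ge 2G(\frac12)\min(q,1-q)$, and hence
\begin{equation}\label{eq:err}
\err(T)\le G(T)\big/\big(2G(\tfrac12)\big).
\end{equation}

\subsection{Modeling the Learner}
The algorithm $\TD_G$ starts from a single leaf. In each step it makes a split of maximum gain, over all leaves and all $h\in H$. It halts if every leaf is pure. We write $T_t$ for its tree after $t$ steps.

\begin{defin}[\cite{KM99}]
Let $0<\gamma<\frac12$. An instance is \emph{$\gamma$-weak} if for every distribution $P'$ on $X$, some $h\in H$ has $P'(h\ne f)\le\frac12-\gamma$.
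\end{defin}

\begin{defin}
$N_G(\gamma,\varepsilon)$ is the least $t$ such that $\err(T_t)\le\varepsilon$ on every $\gamma$-weak instance, however ties are broken. The \emph{exponent} of $G$ is
\[
\Exp_\gamma(G):=\limsup_{\varepsilon\to0}\frac{\ln N_G(\gamma,\varepsilon)}{\ln(1/\varepsilon)}.
\]
\end{defin}

\subsection{First Steps towards Understanding a Split}\label{sec:split}
A split of an impure node sends a fraction $\tau$ of its positives and a fraction $\sigma$ of its negatives to the first child. We name the children so that $\tau\ge\sigma$, and set
\begin{gather*}
\delta:=\tau-\sigma,\qquad \beta:=\tau+\sigma-1,\qquad z_1:=\ln\frac\tau\sigma,\qquad z_2:=\ln\frac{1-\sigma}{1-\tau},\\
x_1:=\sqrt{\tau\sigma},\qquad x_2:=\sqrt{(1-\tau)(1-\sigma)},\qquad D:=1-x_1-x_2 .
\end{gather*}
The children have $r$-values $x_1r_v$ and $x_2r_v$, and log-odds $\lambda_v+z_1$ and $\lambda_v-z_2$. The quantity $D\ge0$ is a squared Hellinger distance.

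\begin{fact}\label{fact:id}
If $x_1,x_2>0$, then $x_i\sinh(z_i/2)=\delta/2$ for $i=1,2$. Moreover, $x_1\cosh(z_1/2)=\frac{1+\beta}2$ and $x_2\cosh(z_2/2)=\frac{1-\beta}2$, and
\[
D=\sum_{i=1}^2x_i\big(\cosh(z_i/2)-1\big),\qquad \beta=x_1^2-x_2^2,\qquad
\delta^2=\big(1-(x_1+x_2)^2\big)\big(1-(x_1-x_2)^2\big).
\]
\end{fact}

The gain of a split factors into a part that depends only on $G$ and a part that depends only on $(\tau,\sigma)$.

\begin{defin}
The \emph{curvature} of $G$ is the function $\omega(\lambda):=-G''(q)\,(q(1-q))^{3/2}$, where $\lambda=\ln\frac q{1-q}$. The \emph{profile} of a split is
\begin{equation}\label{eq:profile}
V(y):=\begin{cases}\big(\delta\cosh\frac y2-(1+\beta)\sinh\frac y2\big)_+&y\ge0,\\[2pt]
\big(\delta\cosh\frac y2-(1-\beta)\sinh\frac{|y|}2\big)_+&y\le0.\end{cases}
\end{equation}
\end{defin}

The profile is a tent of height $\delta$, supported on $[-z_2,z_1]$. Integrals without limits are over $\RR$.

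\begin{lemma}\label{lem:gain}
At an impure node $v$, the impurity is $r_v\int\omega(\lambda_v+y)e^{-|y|/2}dy$, and the gain of a split with profile $V$ is $r_v\int\omega(\lambda_v+y)V(y)\,dy$. Also, $\int V=4D$.
\end{lemma}

Our benchmark is the \emph{symmetric split} $(\tau,\sigma)=(\frac12+\gamma,\frac12-\gamma)$. We mark its parameters with a zero. Its profile is $V_0$, both of its log-odds steps equal $z_0$, and
\[
\delta_0=2\gamma,\qquad z_0=2\operatorname{artanh}(2\gamma)=4\gamma(1+O(\gamma^2)),\qquad D_0=1-\sqrt{1-4\gamma^2}=2\gamma^2(1+O(\gamma^2)).
\]
With $\ell_0:=-\ln(1-D_0)$, we have $E^*(\gamma)=(\ln2)/\ell_0$.

\section{A Boosting Index}\label{sec:index}

\begin{defin}\label{def:regular}
A criterion is \emph{regular} if $\Omega:=\sup\omega$ is finite and $\ln\omega$ is Lipschitz on $\RR$. We write $m=m(G)$ for the least Lipschitz constant of $\ln\omega$.
\end{defin}

\begin{defin}[Boosting Index]
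The \emph{boosting index} of a regular criterion is
\[
\Ind(G):=\Big(\frac{4\ln2}{3}\,m(G)\Big)^2 .
\]
\end{defin}

\begin{theorem}\label{thm:upper}
Let $G$ be regular, let $\eta>0$, and put $C_G:=4\Omega/G(\frac12)$. There is a $\gamma_0>0$, depending only on $m(G)$ and $\eta$, such that for all $\gamma\le\gamma_0$ and $\varepsilon\le\frac12$,
\[
N_G(\gamma,\varepsilon)\le\Big\lceil 4\,(C_G/\varepsilon)^{E^*(\gamma)+\Ind(G)+\eta}\Big\rceil .
\]
\end{theorem}

A $\gamma$-weak instance is also $\gamma'$-weak for every $\gamma'\le\gamma$. Applying the theorem with $\eta=1$ and advantage $\min(\gamma,\gamma_0)$ therefore covers all advantages.

\begin{corollary}\label{cor:poly}
For every regular $G$ there is a constant $K_G$ such that $N_G(\gamma,\varepsilon)\le(1/\varepsilon)^{K_G/\gamma^2}$ for all $\gamma<\frac12$ and $\varepsilon\le\frac12$. In particular, this holds for Gini and for entropy.
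\end{corollary}

\subsection{Proof Outline of Theorem~\ref{thm:upper}}
Throughout this section we write
\[
E:=E^*(\gamma)+\Ind(G)+\eta,\qquad s:=\frac1{E+1},\qquad u:=1-s=Es .
\]
Asymptotic notation refers to $\gamma\to0$, and is uniform in everything except $m$ and $\eta$.

A greedy split may reduce $\sum_vr_v$ by much less than the symmetric split would. The main point of the proof is that any such split is lopsided, and a lopsided split does little to multiply the leaves that matter. The single quantity $\sum_vr_v^u$ accounts for both effects.
\begin{itemize}
\item Step One bounds from below the gain available at each leaf.
\item Step Two shows that a greedy split that increases $\sum_vr_v^u$ must be nearly symmetric.
\item Step Three shows that a nearly symmetric greedy split cannot increase it either.
\item Step Four bounds the impurity that remains once no split is worth a given price.
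\item Step Five converts this into a bound on the number of splits.
\end{itemize}
Omitted proofs are in Appendix~\ref{app:index}.

\subsection{Step One: Lower Bounding the Gain at a Leaf}
\begin{lemma}\label{lem:price}
In a $\gamma$-weak instance, every impure node $v$ has a split of gain at least
\[
r_v\int\omega(\lambda_v+y)V_0(y)\,dy\ \ge\ \kappa\,r_v\,\omega(\lambda_v),\qquad\text{where }\kappa:=4D_0e^{-mz_0}.
\]
\end{lemma}

This is the only place where the upper bound uses the weak hypothesis assumption. It also tells us something about the splits that the learner actually makes.

\begin{defin}
A split with profile $V$ is \emph{competitive} if $\int WV\ge\int WV_0$ for some positive function $W$ such that $W(0)=1$ and $\ln W$ is $m$-Lipschitz. It is \emph{expanding} if $x_1^u+x_2^u>1$.
\end{defin}

Every split made by $\TD_G$ at a node $v$ is competitive, with $W(y)=\omega(\lambda_v+y)/\omega(\lambda_v)$. We will show that no split is both competitive and expanding.

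\subsection{Step Two: Ruling Out Lopsided Splits}
We measure the \emph{deficit} and the \emph{asymmetry} of a split by
\[
\rho:=1-\frac D{D_0},\qquad \theta:=\frac{|x_1-x_2|}{x_1+x_2}.
\]
An expanding split must have a deficit, and the more asymmetric it is, the larger this deficit must be.

\begin{lemma}\label{lem:deficit}
For small $\gamma$, every expanding split satisfies
\[
\rho\ \ge\ \frac{1-o(1)}{\ln2}\Big(2\,(\Ind(G)+\eta)\,\gamma^2+\frac{\theta^2}2\Big)\ >\ 0 .
\]
\end{lemma}

A competitive split can have a large deficit only by sending a child far away in log-odds, to where the curvature is much higher. Such a child has a small $r$-value. Regularity limits how small it can be, and this is enough to keep the split from expanding.

\begin{lemma}\label{lem:lopsided}
Every competitive, expanding split has $\rho=O(\gamma)$ and $\theta=O(\sqrt\gamma)$.
\end{lemma}

\subsection{Step Three: A Kraft Inequality for Greedy Trees}
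A small asymmetry $\theta$ moves the center of the profile by about $\frac83\gamma\theta$. This changes the average curvature under the profile by a factor of at most about $1+\frac83m\gamma\theta$, and that is all the deficit a competitive split can afford.

\begin{lemma}\label{lem:afford}
Every competitive, expanding split has $\rho\le(1+o(1))\,\frac83\,m\gamma\theta$.
\end{lemma}

The boosting index is the threshold at which Lemmas~\ref{lem:deficit} and~\ref{lem:afford} become incompatible.

\begin{proposition}\label{prop:kraft}
For small $\gamma$, every competitive split satisfies $x_1^u+x_2^u\le1$. Consequently, every tree built by $\TD_G$ on a $\gamma$-weak instance satisfies
\begin{equation}\label{eq:kraft}
\sum_{\text{leaves }v}r_v^u\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that a competitive split is expanding. Then $\rho>0$, so $\theta>0$ by Lemma~\ref{lem:afford}. Lemma~\ref{lem:deficit} and the AM--GM inequality give
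\[
\rho\ge(1-o(1))\,\frac{2\sqrt{\Ind(G)+\eta}}{\ln2}\,\gamma\theta .
\]
Since $2\sqrt{\Ind(G)}/\ln2=\frac83m$ and $\eta>0$, this contradicts Lemma~\ref{lem:afford} for small $\gamma$. For~\eqref{eq:kraft}, note that the root has $r\le1$, and that a split replaces $r_v^u$ by $(x_1^u+x_2^u)r_v^u$.
\end{proof}

\subsection{Step Four: Translating a Price into an Impurity Bound}
Now suppose that each split costs $c$, and that a myopic learner has stopped because no split is worth more than this. By Step One, every impure leaf then has $r_v\omega(\lambda_v)\le c/\kappa$. Nearly pure leaves can still be heavy, because $\omega$ may be tiny there. But the curvature enters the next bound only through its $s$-th power, and $s=O(\gamma^2)$.

\begin{lemma}\label{lem:stop}
Let $0<s<1$ and $u=1-s$, with $sm\le\frac14$. Suppose that a tree $T$ on a $\gamma$-weak instance satisfies~\eqref{eq:kraft}, and that no split of a leaf of $T$ has gain above $c$. Then
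\[
G(T)\le8\Omega\Big(\frac c{\kappa\Omega}\Big)^s .
\]
\end{lemma}

\begin{proof}
We have $\omega(\lambda_v+y)\le\Omega^u\,\omega(\lambda_v)^se^{sm|y|}$ and $\int e^{-|y|/4}dy=8$. By Lemmas~\ref{lem:gain} and~\ref{lem:price}, an impure leaf therefore has impurity at most
\[
8\Omega^u\,r_v^u\,\big(r_v\omega(\lambda_v)\big)^s\le8\Omega^u\,r_v^u\,(c/\kappa)^s .
\]
Now sum over the leaves.
\end{proof}

\subsection{Step Five: From Prices to Numbers of Splits}
Lemma~\ref{lem:stop} applies at every step of $\TD_G$, with $c$ equal to the gain of the next split.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\gamma$ small enough that Proposition~\ref{prop:kraft} holds and $sm\le\frac14$. Let $g_t:=G(T_t)/(8\Omega)$. We may assume that $g_t>0$ for all $t$ under consideration, since otherwise the error is zero. The largest gain available in $T_t$ is $8\Omega(g_t-g_{t+1})$. So Lemma~\ref{lem:stop} gives
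\[
g_t-g_{t+1}\ge\frac\kappa8\,g_t^{1/s}=\frac\kappa8\,g_t^{E+1}.
\]
By convexity, $g_{t+1}^{-E}-g_t^{-E}\ge E\,g_t^{-E-1}(g_t-g_{t+1})\ge E\kappa/8$. Summing over steps and using~\eqref{eq:err},
\begin{equation}\label{eq:rate}
\err(T_t)\le C_G\,g_t\le C_G\,(E\kappa t/8)^{-1/E}.
\end{equation}
As $\gamma\to0$, we have $E\kappa/8\to\frac{\ln2}2>\frac14$. Thus $t\ge4(C_G/\varepsilon)^E$ suffices for small $\gamma$.
\end{proof}

\begin{remark}\label{rem:robust}
Corollary~\ref{cor:poly} survives two relaxations. If each split has only an $\alpha$ fraction of the maximum gain, it holds with $\alpha\gamma$ in place of $\gamma$. If a weak hypothesis is assumed to exist only for the class-balanced distribution at each node, it holds with $\gamma/2$ in place of $\gamma$.
\end{remark}

\section{Finding the Optimal Criterion}\label{sec:optimal}
We first record a limit that applies to every way of building a tree. The proofs for this section are in Appendix~\ref{app:optimal}.

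\begin{proposition}\label{prop:universal}
Let $\gamma<\frac12$, let $n\ge2$ be even, and put $t_n:=\frac12\binom n{n/2}$. There is a $\gamma$-weak instance on which every tree with at most $t_n$ splits has error at least $\frac{t_n}4(\frac14-\gamma^2)^{n/2}$. In particular, $\Exp_\gamma(G)\ge E^*(\gamma)$ for every criterion $G$.
\end{proposition}

One criterion meets this limit with no loss at all.

\begin{theorem}\label{thm:optimal}
The criterion $G(q)=2\sqrt{q(1-q)}$ has $\Exp_\gamma(G)=E^*(\gamma)$ for every $\gamma<\frac12$. Its positive multiples are the only regular criteria with index zero.
\end{theorem}

The next theorem shows that the index is a real cost for the other standard criteria.

\begin{defin}
A regular criterion is \emph{tail-extremal} if $\omega(\lambda+y)/\omega(\lambda)\to e^{my}$ as $\lambda\to-\infty$, for every $y\in\RR$.
\end{defin}

\begin{theorem}\label{thm:tight}
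If $G$ is regular and tail-extremal, then
\[
\lim_{\gamma\to0}\big(\Exp_\gamma(G)-E^*(\gamma)\big)=\Ind(G).
\]
\end{theorem}

The hard instance has rare positives. Besides the weak hypotheses, it offers \emph{decoy} splits with asymmetry about $\frac83m\gamma\ln2$. A decoy leans toward the region of higher curvature, so the learner prefers it even though it has a deficit. Its parameters are those that make the proof of Proposition~\ref{prop:kraft} asymptotically tight.

\section{Comparing Splitting Criteria}\label{sec:compare}
Using $q(1-q)=(2\cosh(\lambda/2))^{-2}$, one obtains the following table.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l||c|c|c}
Criterion $G(q)$ & Scoring rule & $\omega(\lambda)$ & $m$ & $\Ind(G)$\\\hline
$2\sqrt{q(1-q)}$ & hs~\cite{BB20} & $\frac12$ & $0$ & $0$\\
entropy, in bits & logarithmic & $\big(2\ln2\,\cosh\frac\lambda2\big)^{-1}$ & $\frac12$ & $(\frac23\ln2)^2\approx0.214$\\
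$4q(1-q)$ & quadratic & $\big(\cosh\frac\lambda2\big)^{-3}$ & $\frac32$ & $(2\ln2)^2\approx1.922$\\
$1-\sqrt{q^2+(1-q)^2}$ & spherical & $(2\cosh\lambda)^{-3/2}$ & $\frac32$ & $(2\ln2)^2\approx1.922$
\end{tabular}
\end{center}

In each row, $\omega$ is bounded and $(\ln\omega)'$ is $-m$ times a hyperbolic tangent. So all four criteria are regular and tail-extremal, and Theorem~\ref{thm:tight} applies. For small $\gamma$, the worst-case entropy tree exceeds the best possible worst-case size by a factor of about $(1/\varepsilon)^{0.21}$ as $\varepsilon\to0$. For Gini the factor is about $(1/\varepsilon)^{1.92}$.

More generally, the criterion with $-G''(q)=(q(1-q))^{\alpha-2}$, for $\alpha\ge\frac12$, is regular and tail-extremal with $m=\alpha-\frac12$. Its exponent exceeds $E^*(\gamma)$ by $\frac{16}9(\ln2)^2(\alpha-\frac12)^2+o(1)$. Up to scaling, the first three rows of the table are the cases $\alpha=\frac12,1,2$.

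\section{Conclusion}\label{sec:conclusion}
Under the weak hypothesis assumption, the Gini and entropy criteria build trees of size polynomial in $1/\varepsilon$ (Corollary~\ref{cor:poly}). As $\gamma\to0$, their exponents have the optimal leading term, and the boosting index gives the remaining constant (Theorem~\ref{thm:tight}). Several questions remain.
\begin{itemize}
\item Our exponents for Gini and entropy are sharp only as $\gamma\to0$. What are they for a fixed advantage?
\item For criteria that are not tail-extremal, we have shown only that the index is an upper bound. Is the true constant always determined by the tails of $\omega$?
\item We consider two labels. Does a similar Kraft inequality hold for multiclass trees?
\end{itemize}

\begin{thebibliography}{BFOS84}
\bibitem[BB20]{BB20} S. Ben-David and E. Blais. A new minimax theorem for randomized algorithms. \emph{FOCS}, 2020.
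\bibitem[BFOS84]{BFOS84} L. Breiman, J. Friedman, R. Olshen, and C. Stone. \emph{Classification and Regression Trees}. Wadsworth, 1984.
\bibitem[BLT20]{BLT20} G. Blanc, J. Lange, and L.-Y. Tan. Top-down induction of decision trees: rigorous guarantees and inherent limitations. \emph{ITCS}, 2020.
\bibitem[BSS05]{BSS05} A. Buja, W. Stuetzle, and Y. Shen. Loss functions for binary class probability estimation and classification: structure and applications. Manuscript, 2005.
\bibitem[CY21]{CY21} Y. Chen and F.-Y. Yu. Optimal scoring rule design under partial knowledge. arXiv:2107.07420.
\bibitem[DKM96]{DKM96} T. Dietterich, M. Kearns, and Y. Mansour. Applying the weak learning framework to understand and improve C4.5. \emph{ICML}, 1996.
\bibitem[DM47]{DM47} A. Dvoretzky and T. Motzkin. A problem of arrangements. \emph{Duke Mathematical Journal}, 1947.
\bibitem[FP04]{FP04} A. Fiat and D. Pechyony. Decision trees: more theoretical justification for practical algorithms. \emph{ALT}, 2004.
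\bibitem[Fre95]{Fre95} Y. Freund. Boosting a weak learning algorithm by majority. \emph{Information and Computation}, 1995.
\bibitem[FS96]{FS96} Y. Freund and R. Schapire. Game theory, on-line prediction and boosting. \emph{COLT}, 1996.
\bibitem[HSLW23]{HSLW23} J. Hartline, L. Shan, Y. Li, and Y. Wu. Optimal scoring rules for multi-dimensional effort. \emph{COLT}, 2023. arXiv:2211.03302.
\bibitem[KM99]{KM99} M. Kearns and Y. Mansour. On the boosting ability of top-down decision tree learning algorithms. \emph{Journal of Computer and System Sciences}, 58(1), 1999. Preliminary version in \emph{STOC}, 1996.
\bibitem[KT24]{KT24} J. Klusowski and P. Tian. Large scale prediction with decision trees. \emph{Journal of the American Statistical Association}, 2024.
\bibitem[LL23]{LL23} Y. Li and J. Libgober. Incentivizing forecasters to learn: summarized vs.\ unrestricted advice. arXiv:2310.19147.
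\bibitem[MM02]{MM02} Y. Mansour and D. McAllester. Boosting using branching programs. \emph{Journal of Computer and System Sciences}, 2002.
\bibitem[NNW21]{NNW21} E. Neyman, G. Noarov, and S. M. Weinberg. Binary scoring rules that incentivize precision. \emph{EC}, 2021. arXiv:2002.10669.
\bibitem[Qui93]{Qui93} J. R. Quinlan. \emph{C4.5: Programs for Machine Learning}. Morgan Kaufmann, 1993.
\bibitem[RW11]{RW11} M. Reid and R. Williamson. Information, divergence and risk for binary experiments. \emph{Journal of Machine Learning Research}, 2011.
\bibitem[Sch89]{Sch89} M. Schervish. A general method for comparing probability assessors. \emph{Annals of Statistics}, 1989.
\bibitem[TM03]{TM03} E. Takimoto and A. Maruoka. Top-down decision tree learning as information based boosting. \emph{Theoretical Computer Science}, 2003.
\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:prelim}}

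\begin{proof}[Proof of Fact~\ref{fact:id}]
We have $\tau=x_1e^{z_1/2}$ and $\sigma=x_1e^{-z_1/2}$, and likewise $1-\sigma=x_2e^{z_2/2}$ and $1-\tau=x_2e^{-z_2/2}$. Sums and differences give the hyperbolic identities, and these give the formula for $D$. Next, $4x_1^2=(1+\beta)^2-\delta^2$ and $4x_2^2=(1-\beta)^2-\delta^2$. Hence $x_1^2-x_2^2=\beta$ and $2(x_1^2+x_2^2)=1+\beta^2-\delta^2$. The product in the last identity expands to $1-2(x_1^2+x_2^2)+\beta^2$, which equals $\delta^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Since $G$ is concave, continuous and zero at both endpoints, it is given by the Green's function of the interval:
\[
G(q)=\int_0^1\min\{q(1-p),(1-q)p\}\,(-G''(p))\,dp .
\]
So a node with masses $(a,b)$ has impurity $\int_0^1\min\{a(1-p),bp\}(-G''(p))\,dp$. Substituting $w=\ln\frac p{1-p}$, for which $dp=p(1-p)\,dw$, turns this into
\[
\int\omega(w)\min\{ae^{-w/2},be^{w/2}\}\,dw .
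\]
Put $w=\lambda_v+y$, and apply this formula to $v$ and to its two children. We get the stated impurity, and a gain of $r_v\int\omega(\lambda_v+y)V_{\tau,\sigma}(y)\,dy$, where
\begin{equation}\label{eq:general}
V_{\tau,\sigma}(y)=e^{-|y|/2}-\min\{\tau e^{-y/2},\sigma e^{y/2}\}-\min\{(1-\tau)e^{-y/2},(1-\sigma)e^{y/2}\}.
\end{equation}
For $\tau\ge\sigma$ this simplifies to
\begin{equation}\label{eq:mono}
V_{\tau,\sigma}(y)=\begin{cases}\big(\tau e^{-y/2}-\sigma e^{y/2}\big)_+&y\ge0,\\
\big((1-\sigma)e^{y/2}-(1-\tau)e^{-y/2}\big)_+&y\le0,\end{cases}
\end{equation}
which is~\eqref{eq:profile}. Finally, $\int\min\{Ae^{-y/2},Be^{y/2}\}\,dy=4\sqrt{AB}$, so integrating~\eqref{eq:general} gives $4D$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:index}}\label{app:index}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
For $h\in H$, let $\tau_h$ and $\sigma_h$ be the probabilities that $h=1$ among the positives and among the negatives at $v$. For $p\in[0,1]$, apply the weak hypothesis assumption to the mixture of these two conditional distributions with weights $p$ and $1-p$. It gives an $h$ with $p\tau_h+(1-p)(1-\sigma_h)\ge\frac12+\gamma$. By the minimax theorem, there is a distribution on $H$ under which
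\[
\bar\tau:=\mathbb E\,\tau_h\ge\tfrac12+\gamma\qquad\text{and}\qquad\bar\sigma:=\mathbb E\,\sigma_h\le\tfrac12-\gamma .
\]
Formula~\eqref{eq:general} is valid on all of $[0,1]^2$ and is convex in $(\tau,\sigma)$. Formula~\eqref{eq:mono} is nondecreasing in $\tau$ and nonincreasing in $\sigma$. Hence $\mathbb E\,V_{\tau_h,\sigma_h}\ge V_{\bar\tau,\bar\sigma}\ge V_0$ pointwise, and some $h$ has gain at least $r_v\int\omega(\lambda_v+y)V_0(y)\,dy$. The second inequality holds because $V_0$ is supported on $[-z_0,z_0]$ and has integral $4D_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deficit}]
Let $\ell:=-\ln(1-D)$. In the binomial series for $(1+\theta)^u$, every even coefficient after the constant term is negative. Therefore
\[
1<x_1^u+x_2^u=e^{-u\ell}\,2^s\,\frac{(1+\theta)^u+(1-\theta)^u}2\le\exp\Big(-u\ell+s\ln2-\frac{us\theta^2}2\Big).
\]
So $\ell<(\ln2)/E-s\theta^2/2$. Dividing by $\ell_0=(\ln2)/E^*$ gives
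\[
1-\frac\ell{\ell_0}>\frac{\Ind(G)+\eta}E+\frac{E^*}{E+1}\cdot\frac{\theta^2}{2\ln2}.
\]
Here $1/E=(1+o(1))\,2\gamma^2/\ln2$ and $E^*/(E+1)=1-o(1)$. Finally,
\[
D_0-D=e^{-\ell}-e^{-\ell_0}\ge(1-D_0)(\ell_0-\ell).
\]
Since $\ell_0\ge D_0$, this yields $\rho\ge(1-D_0)(1-\ell/\ell_0)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lopsided}]
An expanding split has $x_1,x_2>0$. Let $x:=\min(x_1,x_2)$ and $z:=\max(z_1,z_2)$. By Fact~\ref{fact:id}, these belong to the same child, and
\begin{equation}\label{eq:Dx}
D\ge x\big(\cosh(z/2)-1\big).
\end{equation}
Since $1<x^u+(1-D-x)^u\le x^u+1-u(D+x)$, we have $u(D+x)<x^u$. We may assume that $u\ge\frac12$. Combining with~\eqref{eq:Dx} gives $\cosh(z/2)<2x^{-s}$, so
\[
e^{mz}\le16^m\,x^{-2ms}.
\]
Using $x^{-s}-1\le s\ln(1/x)\,x^{-s}$, we also get
\[
D<\frac xu\big(x^{-s}-1+s\big)\le2s\,x^u\big(1+\ln(1/x)\big).
\]

Now use competitiveness. The profiles $V$ and $V_0$ are supported in $[-z,z]$ and $[-z_0,z_0]$, so
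\begin{equation}\label{eq:crude}
4D_0e^{-mz_0}\le\int WV_0\le\int WV\le4De^{mz}.
\end{equation}
For small $\gamma$ we have $u-2ms\ge\frac12$. The last three displays then give
\[
\sqrt x\,\big(1+\ln(1/x)\big)\ge\frac{D_0\,e^{-mz_0}}{2s\cdot16^m}=\frac{\ln2-o(1)}{2\cdot16^m}.
\]
The left side tends to zero with $x$, so $x$ is bounded below by a positive constant that depends only on $m$.

By Lemma~\ref{lem:deficit}, $D<D_0=O(\gamma^2)$. So~\eqref{eq:Dx} gives $z=O(\gamma)$. Returning to~\eqref{eq:crude}, we find $\rho\le1-e^{-m(z+z_0)}=O(\gamma)$. Lemma~\ref{lem:deficit} now gives $\theta^2=O(\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:afford}]
We first compare the split with the symmetric one. By Fact~\ref{fact:id}, $|\beta|=\theta(1-D)^2\le\theta$, and
\[
\frac{\delta^2}{\delta_0^2}=\frac{D(2-D)}{D_0(2-D_0)}\,\big(1-(x_1-x_2)^2\big).
\]
As $D<D_0$ and $|x_1-x_2|\le\theta$, this ratio lies between $(1-\rho)(1-\theta^2)$ and $1$. Hence
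\[
0\le\delta_0-\delta\le2\gamma(\rho+\theta^2).
\]
Also, $\tanh(z_i/2)\le2\gamma/(1-\theta)$, and $\theta=o(1)$ by Lemma~\ref{lem:lopsided}. So both profiles are supported in $[-Z,Z]$ for some $Z=(4+o(1))\gamma$. On this interval, \eqref{eq:profile} and the Lipschitz condition give
\[
|V(y)-V_0(y)|\le(1+o(1))\Big(2\gamma(\rho+\theta^2)+\frac{\theta|y|}2\Big),\qquad|W(y)-1|\le(1+o(1))\,m|y|.
\]

Competitiveness says that $0\le\int W(V-V_0)=-4\rho D_0+\int(W-1)(V-V_0)$. Since $4D_0\ge8\gamma^2$, it follows that
\[
8\gamma^2\rho\le(1+o(1))\,m\Big(2\gamma(\rho+\theta^2)Z^2+\frac{\theta Z^3}3\Big).
\]
That is, $\rho\le(1+o(1))\,m\gamma\,(4\rho+4\theta^2+\frac83\theta)$. The term in $\rho$ on the right is $o(\rho)$, and $\theta^2=o(1)\cdot\theta$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:robust}]
Write $V_0^{\gamma}$ for the symmetric profile with advantage $\gamma$. The upper bound used only one property of the learner and the instance: the gain of each step is at least $r_v\int\omega(\lambda_v+y)V_0^\gamma(y)\,dy$ for every current impure leaf $v$.

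Recall that $V_{\tau,\sigma}$ is convex in $(\tau,\sigma)$, and note that $V_{p,p}=0$. Mixing the symmetric split with $(\frac12,\frac12)$ gives $\alpha V_0^\gamma\ge V_0^{\alpha\gamma}$, which proves the first claim. For the second, a weak hypothesis for the balanced distribution has $\tau-\sigma\ge2\gamma$. Its average with $(p,p)$, for $p=1-\frac{\tau+\sigma}2$, is symmetric with advantage at least $\gamma/2$. Hence $V_{\tau,\sigma}\ge V_0^{\gamma/2}$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:optimal}}\label{app:optimal}

Both lower bounds use the following gadget. Given a label, a \emph{majority block} of length $M$ is a uniformly random string in $\{0,1\}^M$ that agrees with the label in exactly $\lceil(\frac12+\gamma)M\rceil$ coordinates. Let $X$ contain only examples whose block has this form, let $f$ be the majority of the block, and let $H$ contain the coordinates of the block. Every example is classified correctly by at least a $\frac12+\gamma$ fraction of these coordinates. By averaging, the instance is $\gamma$-weak.

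\begin{proof}[Proof of Proposition~\ref{prop:universal}]
Take a uniform label and a majority block, and let $H$ consist of the $M$ coordinates. We may assume that no coordinate repeats along a path. Every leaf has depth at most $t_n$. So for $M$ large enough, the masses $a_v$ and $b_v$ of every leaf are at least half of what they would be if, given the label, each coordinate independently agreed with it with probability $\frac12+\gamma$.

Consider this independent model, and the $2t_n$ answer sequences of length $n$ that contain exactly $n/2$ ones. At most $t_n$ of them lead to an internal node at depth $n$. Each of the others has a prefix that leads to a leaf $v$, and contributes $\frac12(\frac14-\gamma^2)^{n/2}$ to both $a_v$ and $b_v$. These contributions come from disjoint events, so the error in the independent model is at least $\frac{t_n}2(\frac14-\gamma^2)^{n/2}$. This proves the first claim.

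We have $\ln t_n=n\ln2-O(\ln n)$, and the error bound is $\exp(-n\ell_0-O(\ln n))$. Letting $n\to\infty$ gives $\Exp_\gamma(G)\ge(\ln2)/\ell_0=E^*(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Here $\omega\equiv\frac12$ and $m=0$. By Lemmas~\ref{lem:gain} and~\ref{lem:price}, every greedy split has $D\ge D_0$. Take $E=E^*(\gamma)$, with $s=1/(E+1)$ and $u=1-s$. By concavity,
\[
x_1^u+x_2^u\le2^s(1-D)^u\le e^{s\ln2-u\ell_0}=1 .
\]
So~\eqref{eq:kraft} holds for every $\gamma$. Lemma~\ref{lem:stop} and the derivation of~\eqref{eq:rate} now give $\Exp_\gamma(G)\le E^*(\gamma)$, and Proposition~\ref{prop:universal} gives equality. Finally, index zero means that $\omega$ is constant. Together with $G(0)=G(1)=0$, this determines $G$ up to scale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Theorem~\ref{thm:upper} gives the upper bound. If $m=0$, then Proposition~\ref{prop:universal} gives the lower bound, so assume that $m>0$.

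\medskip\noindent\emph{The decoy.} Put
\[
\vartheta:=\tfrac83m\gamma\ln2,\qquad A:=\tfrac83m\gamma\vartheta=\tfrac{64}9m^2\gamma^2\ln2 .
\]
Any positive $z_1$ and $z_2$ determine a split $(\tau,\sigma)$. Take $z_1=z(1+\vartheta)$ and $z_2=z(1-\vartheta)$. By Fact~\ref{fact:id},
\[
D=\frac{\tanh(z_1/4)+\tanh(z_2/4)}{\coth(z_1/2)+\coth(z_2/2)}=\frac{z_1z_2}8\,(1+O(z^2)).
\]
The same formula gives $D_0=\frac{z_0^2}8(1+O(\gamma^2))$. By continuity, we can choose $z=z_0(1+O(\gamma^2))$ so that
\begin{equation}\label{eq:decoy}
D=D_0\,(1-A+\gamma^{5/2}).
\end{equation}
We call this split the decoy, and write $V$ for its profile.

On $[0,z_1]$ we have $V(y)=\delta\sinh(\frac{z_1-y}2)/\sinh\frac{z_1}2=\delta(1-y/z_1)(1+O(\gamma^2))$, and similarly on $[-z_2,0]$. So, up to a factor of $1+O(\gamma^2)$, the probability density $V/(4D)$ is triangular on $[-z_2,z_1]$ with its peak at zero. Its mean and second moment are therefore
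\[
\frac{z_1-z_2}3+O(\gamma^3)=\frac83\gamma\vartheta+O(\gamma^3),\qquad
\frac{z_1^2-z_1z_2+z_2^2}6+O(\gamma^4)=\frac{z_0^2}6+O(\gamma^4).
\]
The density $V_0/(4D_0)$ has mean zero and second moment $z_0^2/6+O(\gamma^4)$. Expanding $e^{my}$ to second order and using~\eqref{eq:decoy},
\begin{equation}\label{eq:beats}
\frac{\int e^{my}V(y)\,dy}{\int e^{my}V_0(y)\,dy}=\frac D{D_0}\big(1+A+O(\gamma^3)\big)=1+\gamma^{5/2}+O(\gamma^3)>1
\end{equation}
for small $\gamma$. Fix such a $\gamma$.

\medskip\noindent\emph{The instance.} A coordinate of a majority block of length $M$ induces a symmetric split, whose advantage tends to $\gamma$ as $M\to\infty$. By~\eqref{eq:beats}, tail-extremality and dominated convergence, we can fix $M$ and $\Lambda>0$ so that the decoy has strictly larger gain than this symmetric split at every node with log-odds at most $-\Lambda$.

Draw a label with log-odds $-\Lambda$, and let $q_0$ be its probability of being positive. Given the label, independently draw a majority block of length $M$ and $n$ decoy bits. Each decoy bit is $1$ with probability $\tau$ on positives and $\sigma$ on negatives. Let $H$ consist of all $M+n$ coordinates. This instance is $\gamma$-weak.

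Consider a node that has depth less than $n$, has log-odds at most $-\Lambda$, and is reached through decoy bits only. At this node, unused decoy bits induce the decoy split, used ones have gain zero, and block coordinates induce the symmetric split. So if $\TD_G$ splits this node, it uses a fresh decoy bit.

\medskip\noindent\emph{Counting paths.} Let $p:=(1-\vartheta)/2$, so that $pz_1=(1-p)z_2$, and let $k:=\lfloor pn\rfloor$. View a string in $\{0,1\}^n$ as a walk that steps by $+z_1$ on a one and by $-z_2$ on a zero. Call the string \emph{good} if it has $k$ ones and all of its partial sums are at most zero. A string with $k$ ones has total sum at most zero, so rotating it to start just after its largest partial sum makes it good. (This is the argument of the cycle lemma~\cite{DM47}.) Hence there are $B\ge\frac1n\binom nk$ good strings.

Run the algorithm for $t:=\lfloor\frac1{2n}\binom nk\rfloor$ steps, and follow each good string down from the root. Up to depth $n$, the log-odds never exceed $-\Lambda$, so every split made above depth $n$ on this path is a fresh decoy. At most $t$ good strings reach an internal node at depth $n$. Each of the others has a prefix that reaches a leaf $v$ with $a_v<b_v$, and accounts for a separate mass $q_0\tau^k(1-\tau)^{n-k}$ within $a_v$. Therefore
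\[
\err(T_t)\ge t\,q_0\,\tau^k(1-\tau)^{n-k}.
\]

\medskip\noindent\emph{The exponent.} Let $\mathsf h$ be the binary entropy in nats, let $\ell:=-\ln(1-D)$, and let $\xi:=x_1/(x_1+x_2)$. Write $\mathsf{KL}$ for the relative entropy of $\mathrm{Bernoulli}(p)$ with respect to $\mathrm{Bernoulli}(\xi)$. Since $\tau=x_1e^{z_1/2}$ and $1-\tau=x_2e^{-z_2/2}$,
\[
p\ln\tau+(1-p)\ln(1-\tau)=p\ln x_1+(1-p)\ln x_2=-\ell-\mathsf h(p)-\mathsf{KL}.
\]
As $n\to\infty$ with $\gamma$ fixed, we have $\ln t=n\,\mathsf h(p)-O(\ln n)$, and hence $\ln\err(T_t)\ge-n(\ell+\mathsf{KL})-O(\ln n)$. It follows that
\[
\Exp_\gamma(G)\ge\frac{\mathsf h(p)}{\ell+\mathsf{KL}}.
\]

It remains to let $\gamma\to0$. By Fact~\ref{fact:id},
\[
\frac\xi{1-\xi}=\frac{\sinh(z_2/2)}{\sinh(z_1/2)}=\frac{z_2}{z_1}\big(1+O(z_1^2-z_2^2)\big)=\frac p{1-p}\big(1+O(\gamma^3)\big),
\]
so $\mathsf{KL}=O(\gamma^6)$. By~\eqref{eq:decoy}, $\ell=\ell_0(1-A+o(\gamma^2))$. Also,
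\[
\mathsf h(p)=\ln2-\frac{\vartheta^2}2+O(\gamma^4)=\Big(1-\frac A2+O(\gamma^4)\Big)\ln2 .
\]
Combining these estimates,
\[
\Exp_\gamma(G)\ge E^*(\gamma)\Big(1+\frac A2+o(\gamma^2)\Big)=E^*(\gamma)+\frac{16}9(\ln2)^2m^2+o(1)=E^*(\gamma)+\Ind(G)+o(1).\qedhere
\]
\end{proof}

\end{document}
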